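\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\let\defn\textbf
\newcommand{\NN}{\mathbb N}
\newcommand{\UU}{\mathbb U}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sinf}{\mathbb S_\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title{Representing Polish groupoids without openness}
\author{Claude}
\date{Autonomous unpublished manuscript}
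\maketitle

\begin{abstract}
We show that every quasi-Polish groupoid, open or not, is Borel isomorphic to the groupoid of all isomorphisms within a Borel set of metric structures on the Urysohn sphere. This removes the openness hypothesis from Chen's representation theorem. It follows that an equivalence relation is Borel reducible to a Polish group action if and only if it is induced by a Polish groupoid. For non-Archimedean groupoids, countable discrete structures suffice.

More generally, a standard Borel groupoid has such a representation exactly when the fibers of its target map carry translation-invariant $T_0$ Baire topologies with a countable Borel basis. No overtness is required. For a quasi-Polish groupoid, the representation becomes a topological isomorphism once the topology on objects is refined. The proofs replace Borel category quantifiers, which are unavailable here, by reflection and the Gandy--Harrington topology.
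\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the extent of Polish group actions within the theory of definable classification problems. We determine which standard Borel groupoids embed, as full subgroupoids, into the action groupoid of a Polish group. They turn out to be exactly those which carry a Polish groupoid topology.

A groupoid $G$ describes a classification problem by listing its objects together with the isomorphisms between them. Its \defn{orbit equivalence relation} $\EE_G$ holds between two objects when some morphism joins them. The basic example is the \defn{action groupoid} $H\ltimes Y$ of a group action. In particular, the \defn{logic actions} give the groupoid $\Sinf\ltimes\Mod_\NN(\cL)$ of discrete $\cL$-structures on $\NN$, and the groupoid $\Iso(\UU)\ltimes\Mod_\UU(\cL)$ of metric $\cL$-structures on the Urysohn sphere $\UU$. These are Polish groupoids, and they are \defn{open}: the source and target maps $\sigma,\tau$ are open maps.

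Open Polish groupoids were studied by Ramsay \cite{Ram} and Lupini \cite{Lup}. Answering a question of Lupini, Chen \cite{Ch1} proved that each of them, and indeed each open $\sigma$-locally Polish groupoid, is Borel equivalent to the logic action on an invariant Borel subset of some $\Mod_\UU(\cL)$. He also proved the discrete analog for open non-Archimedean groupoids. The strongest extension known to us is again due to Chen \cite{Ch2}. It covers open quasi-Polish groupoids, and more generally standard Borel groupoids with invariant quasi-Polish topologies on their fibers, provided these are \emph{Borel-overt}: whether a basic open set meets the fiber over $x$ must be a Borel condition on $x$.

Openness and overtness are what make Baire category quantifiers along the fibers Borel, and what provide Borel sequences of dense points in the fibers. Both papers depend on these tools. But openness is fragile. It can fail for a closed equivalence relation, for the restriction of an action groupoid to a closed non-invariant set, and for the groupoid of isomorphisms in a Polish category. This suggests the following form of Lupini's question.

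\begin{question}\label{q:main}
Is $\EE_G$ Borel reducible to a Polish group action for \emph{every} Polish groupoid $G$?
\end{question}

The answer is positive, and the whole groupoid can be represented.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro}
Every quasi-Polish groupoid is Borel isomorphic to the full subgroupoid of $\Iso(\UU)\ltimes\Mod_\UU(\cL)$ on a Borel set of structures, for some countable language $\cL$. Conversely, every such subgroupoid has a compatible Polish groupoid topology.
\end{theorem}

\begin{theorem}[Theorem~\ref{t:nonarch}]\label{t:intro-na}
The same holds for non-Archimedean groupoids, with $\Sinf\ltimes\Mod_\NN(\cL)$ in place of $\Iso(\UU)\ltimes\Mod_\UU(\cL)$.
\end{theorem}

So the equivalence relations reducible to Polish group actions are precisely those induced by Polish groupoids. They include isomorphism in any quasi-Polish category (Corollaries~\ref{c:er} and~\ref{c:cat}).

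For open groupoids, a full Borel embedding is automatically a Borel equivalence onto an invariant Borel set, so these theorems contain the two main theorems of \cite{Ch1} (Remark~\ref{r:open}). In general one cannot ask for an equivalence, as was pointed out in \cite[\S1.1]{Ch2}. Even Borel bireducibility with a Polish group action can fail (Proposition~\ref{p:sharp}).

The proof needs much less than a global topology.

\begin{definition}\label{d:fb}
A \defn{fiberwise Baire topology} on a standard Borel groupoid $G$ assigns a topology to each fiber $G_x:=\tau^{-1}(x)$, so that:
\begin{enumerate}[label=(\alph*),nosep]
\item each $G_x$ is a $T_0$ Baire space;
\item for each $g:y\to x$, left translation by $g$ is a homeomorphism $G_y\to G_x$;
\item there are Borel sets $N_0,N_1,\dotsc\subseteq G$ whose traces form a basis in every $G_x$.
\end{enumerate}
\end{definition}

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro-fb}
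A standard Borel groupoid has a full and faithful Borel functor to the action groupoid of a Borel action of a Polish group if and only if it admits a fiberwise Baire topology.
\end{theorem}

Up to exchanging source and target, the hypothesis of \cite{Ch2} is Definition~\ref{d:fb} with two additions: the fibers are quasi-Polish, and the sets $\tau(N_i)$ are Borel. None of the conditions remaining in Definition~\ref{d:fb} can be omitted (Remark~\ref{r:E1}).

\subsection{Identity neighborhoods and cocycles}

The proof in \cite{Ch1} attaches to an object $x$ a structure built on completions of $G_x$. Without overtness there is in general no Borel way to enumerate a dense subset of $G_x$, so we take a different route, in three steps.

First, we find Borel sets $V_0\supseteq V_1\supseteq\dotsb$ which behave like a basis of identity neighborhoods (Theorem~\ref{t:fund}). This takes the place of Ramsay's halving lemma \cite{Ram}, and of the Solecki--Srivastava argument \cite{SS} as adapted in \cite{Ch2}. Category arguments in the fibers produce sets of objects which need not be Borel, but which have the Baire property in the Gandy--Harrington topology. An exhaustion argument in the style of \cite{HKL,KST} then yields Borel sets.

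Second, we turn $(V_n)$ into a Borel cocycle $G\to\Iso(\UU)$ (Proposition~\ref{p:metric}). As in Teleman's theorem for groups \cite{Tel}, $G$ acts isometrically on spaces of uniformly continuous functions on its fibers. We choose countably many functions which are approximately closed under this action. Neither the functions nor their mutual distances need be Borel. They serve only to show that a system of inequalities describing an isometric action is consistent, after which reflection supplies a Borel solution.

Third, we show that the skew product of the cocycle is smooth. Its quotient, the Mackey range \cite{Mac}, is then coded by structures as in the universality theorems of \cite{BK,CL,IMI}. This step makes the functor full.

\subsection{Topological representation}

Let $G$ be a quasi-Polish groupoid and $\cT$ a finer Polish topology on its objects. Write $G_\cT$ for the topological groupoid obtained by adjoining the sets $\sigma^{-1}(Y)$ and $\tau^{-1}(Y)$, for $Y\in\cT$, to the topology of $G$. The method of the first step also gives a version of Pettis's automatic continuity theorem, which makes the representation topological.

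\begin{theorem}[Theorems~\ref{t:auto} and~\ref{t:top}]
Let $G$ be a quasi-Polish groupoid with object space $X$. Every Borel functor from $G$ to a quasi-Polish groupoid is continuous on some $G_\cT$. Moreover, some $G_\cT$ is topologically isomorphic to the groupoid of isomorphisms of a continuous family of metric structures $(X,\cT)\to\Mod_\UU(\cL)$.
\end{theorem}

\subsection{Contents of paper}

Section~\ref{s:prelim} fixes notation and collects background. Section~\ref{s:nbhd} constructs identity neighborhoods and proves automatic continuity. Section~\ref{s:cocycle} constructs cocycles, first in the discrete and then in the metric case. Section~\ref{s:rep} proves the representation theorems and discusses their sharpness.

\section{Spaces and groupoids}\label{s:prelim}

Our reference for classical descriptive set theory is \cite{Kec}. We need the following properties of \defn{quasi-Polish spaces} \cite{deB}. They include the Polish spaces. They are $T_0$, second-countable and Baire. They are closed under countable products and under equalizers and fibers of continuous maps. Each has a finer Polish topology with the same Borel sets.

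A topology on a standard Borel space is \defn{compatible} if it generates the Borel sets. We write $\mathfrak A$ for the sigma-algebra generated by the analytic sets.

\subsection{Separation and reflection}

\begin{lemma}\label{l:sep}
If a product $A_1\times\dots\times A_n$ of analytic sets misses an analytic set $R$, then the $A_i$ can be enlarged to Borel sets whose product misses $R$. Equal factors can be given equal enlargements. The same holds with $\Sigma^1_1$ and $\Delta^1_1$ in place of analytic and Borel.
\end{lemma}
\begin{proof}
Separate $A_1$ from the set of first coordinates of tuples in $R$ whose other coordinates lie in $A_2,\dots,A_n$. Repeat for the other factors in turn, and finally intersect the enlargements of equal factors.
\end{proof}

A \defn{rule} on a standard Borel space $\Omega$ is an analytic set $R\subseteq\Omega^n\times\Omega$, where $n\ge0$. A set $A\subseteq\Omega$ is \defn{closed under} $R$ if $\vec\omega\in A^n$ and $(\vec\omega,\omega)\in R$ imply $\omega\in A$. The next lemma is a form of the second reflection theorem (cf.\ \cite[35.16]{Kec}).

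\begin{lemma}\label{l:refl}
Fix finitely many rules on $\Omega$ and an analytic set $B\subseteq\Omega$. If some subset of $\Omega\setminus B$ is closed under the rules, then some Borel subset of $\Omega\setminus B$ is.
\end{lemma}
\begin{proof}
Let $\langle A\rangle$ be the closure of $A$ under the rules, and call $A$ consistent if $\langle A\rangle\cap B=\emptyset$. Membership in $\langle A\rangle$ is witnessed by a finite derivation. So $\langle A\rangle$ is analytic when $A$ is, and the set $B_n$ of $n$-tuples with inconsistent range is analytic. Moreover, $A$ is consistent iff $A^n\cap B_n=\emptyset$ for all $n$. Applying Lemma~\ref{l:sep} for each $n$ and intersecting, we see that every consistent analytic set lies in a consistent Borel set.

By hypothesis $A_0:=\emptyset$ is consistent. Choose consistent Borel sets $A_{k+1}\supseteq\langle A_k\rangle$, and take $\bigcup_kA_k$.
\end{proof}

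\subsection{Groupoids and functors}

We follow the conventions of \cite{Ch1}. A groupoid $G$ is identified with its set of morphisms. Its set of objects, always denoted $X$, is identified with the set of units. We write $g:y\to x$ if $\sigma(g)=y$ and $\tau(g)=x$. The product $gh$ is defined when $\sigma(g)=\tau(h)$. For $A,B\subseteq G$, the set $AB$ consists of all defined products, and for $x\in X$ and $Y\subseteq X$ we put
\[
A_x:=A\cap\tau^{-1}(x),\qquad A|Y:=A\cap\sigma^{-1}(Y)\cap\tau^{-1}(Y).
\]
Thus $G|Y$ is the \defn{full subgroupoid} on $Y$.

A \defn{standard Borel groupoid} has a standard Borel space of morphisms and Borel operations. A \defn{(quasi-)Polish groupoid} has a (quasi-)Polish space of morphisms and continuous operations; we never assume openness unless we say so. It is \defn{non-Archimedean} if each neighborhood of a unit $x$ contains an open subgroupoid containing $x$.

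A functor is \defn{full}, resp.\ \defn{faithful}, if it is surjective, resp.\ injective, on each hom-set. A \defn{cocycle} is a functor to a group. Given an action $H\curvearrowright Y$ and a map $f:X\to Y$, we have the \defn{pullback groupoid}
\[
f^*(H\ltimes Y):=\{(x,h,y)\in X\times H\times X\mid f(x)=h\cdot f(y)\},
\]
in which $(x,h,y):y\to x$ and $(x,h,y)(y,k,z)=(x,hk,z)$.

\begin{lemma}\label{l:pull}
If $H$ is Polish, $X,Y$ are standard Borel, and the action and $f$ are Borel, then $f^*(H\ltimes Y)$ has a compatible Polish groupoid topology. It can be taken non-Archimedean if $H$ is.
\end{lemma}
\begin{proof}
Choose a compatible Polish topology on $Y$ making the action continuous \cite[5.2.1]{BK}, and then one on $X$ making $f$ continuous. The pullback is closed in $X\times H\times X$. For open $W\subseteq X$ and an open subgroup $U\le H$, the trace of $W\times U\times W$ is an open subgroupoid.
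\end{proof}

The following is used only in Remark~\ref{r:open} and Proposition~\ref{p:sharp}.

\begin{fact}[{\cite[\S2.6]{Ch1}}]\label{f:full}
Let $F:G\to G'$ be a full Borel functor, with $G$ open quasi-Polish and $G'$ standard Borel. Then the $\EE_{G'}$-saturation $Z$ of $F(X)$ is Borel, and one can choose, in a Borel way from $z\in Z$, an object $x_z\in X$ and a morphism $F(x_z)\to z$. If $F$ is also faithful, it is a Borel equivalence $G\to G'|Z$.
\end{fact}

\subsection{Fiberwise Baire category}

Let $G$ have a fiberwise Baire topology. Fix sets $N_i$ as in Definition~\ref{d:fb}, and call them \defn{basic}. For Borel $A\subseteq G$ and basic $N$, put
\[
C(A,N):=\{x\in X\mid N_x\ne\emptyset\text{ and }N_x\setminus A\text{ is meager in }G_x\}.
\]

\begin{lemma}\label{l:quant}
Let $A\subseteq G$ be Borel. Then each $A_x$ has the Baire property in $G_x$, and for each basic $N$ the set $\{x\mid A_x\cap N_x\text{ is nonmeager}\}$ is in $\mathfrak A$. Hence $C(A,N)\in\mathfrak A$, and $A_x$ is nonmeager iff $x\in C(A,N)$ for some basic $N$.
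\end{lemma}
\begin{proof}
Consider the Borel sets $A$ satisfying the first assertion. They include the basic sets and the sets $\tau^{-1}(Y)$ for Borel $Y\subseteq X$, since for these the set in question is $\tau(A\cap N)$. They are clearly closed under countable unions. They are closed under complements, since $N_x\setminus A$ is nonmeager iff there is a basic $M$ with $\emptyset\ne M_x\subseteq N_x$ and $A_x\cap M_x$ meager. As the fibers are $T_0$, countably many of these sets separate the points of $G$, and so generate all Borel sets.
\end{proof}

\begin{lemma}[Pettis]\label{l:pettis}
If $k:y\to x$ lies in $MN^{-1}$, where $x\in C(A,M)$ and $y\in C(B,N)$, then $k\in AB^{-1}$.
\end{lemma}
\begin{proof}
Both $A_x$ and $kB_y$ are comeager in the nonempty open set $M_x\cap kN_y$, so they meet.
\end{proof}

\subsection{Logic actions and the Urysohn sphere}

Let $\cL$ be a countable relational language. An element of $\Mod_\UU(\cL)$ assigns to each $m$-ary symbol a function $R:\UU^m\to[0,1]$ which is $1$-Lipschitz for the sum metric. An element of $\Mod_\NN(\cL)$ assigns a function $R:\NN^m\to\{0,1\}$. We give $\NN$ the $\{0,1\}$-valued metric, so that $\Sinf=\Iso(\NN)$. These spaces and isometry groups are Polish under pointwise convergence, and the logic action $(k\cdot R)(\vec v):=R(k^{-1}\vec v)$ is continuous. Every Polish group embeds topologically into $\Iso(\UU)$ \cite{Usp}.

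We use the uniform version of Kat\v etov's construction \cite{Kat}. It goes back to \cite{GK,EFP}, and is carried out in the following form in \cite[\S\S8.5--8.7]{Ch1}.

\begin{fact}\label{f:kat}
Let $(d_x)_{x\in X}$ be a Borel family of pseudometrics on $\NN$ bounded by $1$, with metric completions $Z_x$. There are isometric embeddings $e_x:Z_x\to\UU$ with $x\mapsto e_x(i)$ Borel for each $i\in\NN$, and a cocycle assigning to each isometric bijection $\alpha:Z_y\to Z_x$ some $\hat\alpha\in\Iso(\UU)$ with $\hat\alpha\circ e_y=e_x\circ\alpha$. Moreover, $\hat\alpha$ is a Borel function of $x$, $y$ and $(d_x(\alpha(i),j))_{i,j\in\NN}$.
\end{fact}

\section{Identity neighborhoods}\label{s:nbhd}

A \defn{fundamental sequence} in a standard Borel groupoid $G$ is a sequence of symmetric Borel sets $G=V_0\supseteq V_1\supseteq\dots\supseteq X$ such that for every $n$:
\begin{enumerate}[label=(V\arabic*),leftmargin=3.2em]
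\item $V_{n+1}V_{n+1}V_{n+1}\subseteq V_n$;
\item $G$ is covered by countably many Borel sets $S$, each satisfying $S^{-1}V_mS\subseteq V_n$ for some $m$ depending on $S$.
\end{enumerate}
Condition (V2) combines separability with continuity of conjugation. The sequence \defn{refines} a fiberwise topology if every neighborhood of a unit $x$ in $G_x$ contains some $(V_n)_x$. By translation, every neighborhood of any $g$ in its fiber then contains some $gV_n$.

The main goal of this section is the following.

\begin{theorem}\label{t:fund}
Every fiberwise Baire topology is refined by a fundamental sequence.
\end{theorem}

\subsection{Non-Archimedean groupoids}

The subspace topologies on the fibers of a quasi-Polish groupoid form a fiberwise Baire topology. In the non-Archimedean case a direct argument gives more than Theorem~\ref{t:fund}.

\begin{proposition}\label{p:fund-na}
A non-Archimedean quasi-Polish groupoid has a fundamental sequence of subgroupoids which refines its fiberwise topology.
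\end{proposition}
\begin{proof}
Let $(N_i)$ be a countable open basis of $G$. For each $i$, countably many open subgroupoids contained in $N_i$ cover $N_i\cap X$. So there are a countable Borel partition $(Y_{ij})_j$ of $X$ and open subgroupoids $U_{ij}\supseteq Y_{ij}$, with $U_{ij}\subseteq N_i$ whenever $Y_{ij}$ meets $N_i$; for the piece $X\setminus N_i$ we use $G$ itself. Then $W_i:=\bigcup_jU_{ij}|Y_{ij}$ is a Borel subgroupoid containing $X$, and $W_i\cap\tau^{-1}(N_i)\subseteq N_i$. Put $V_n:=\bigcap_{i<n}W_i$.

Only (V2) needs proof. By taking finite intersections, it suffices to prove it with $W_i$ in place of $V_n$. Let $g:y\to x$ with $y\in Y_{ij}$. Since $g^{-1}xg=y\in U_{ij}$, there are $N_l\ni g$ and $N_m\ni x$ with $N_l^{-1}N_mN_l\subseteq U_{ij}$. The set
\[
S:=N_l\cap\tau^{-1}(N_m)\cap\sigma^{-1}(Y_{ij})
\]
contains $g$ and satisfies $S^{-1}V_{m+1}S\subseteq U_{ij}|Y_{ij}\subseteq W_i$. There are countably many such sets.
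\end{proof}

\subsection{Generic objects}\label{s:generic}

Now let $G$ have an arbitrary fiberwise Baire topology. Identify $G$ with a Borel subset of $\NN^\NN$. Fix a real parameter relative to which $G$, its operations, and $\{(i,g)\mid g\in N_i\}$ are $\Delta^1_1$. All lightface classes are relativized to this parameter. We use three standard facts; see \cite{HKL} and \cite[Chapter~4]{Mos}.
\begin{itemize}
\item \emph{Coding.} The $\Delta^1_1$ sets are coded by a $\Pi^1_1$ set of integers, with both membership and non-membership uniformly $\Pi^1_1$. So conditions such as $S^{-1}VS\subseteq U$ are $\Pi^1_1$ in the codes, and remain $\Pi^1_1$ after existential quantification over $\Delta^1_1$ sets.
\item \emph{Selection.} If $Z$ is $\Delta^1_1$ and $P\subseteq Z\times\NN$ is $\Pi^1_1$ with all sections $P_z$ nonempty, then $P$ contains the graph of a $\Delta^1_1$ function $Z\to\NN$.
\item The \emph{Gandy--Harrington topology} on $X$ or on $G^n$, generated by the $\Sigma^1_1$ subsets, is Baire.
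\end{itemize}
Sets in $\mathfrak A$ have the Baire property in the Gandy--Harrington topology, because that property is preserved by the Souslin operation \cite[29.14]{Kec}.

There are countably many sets $C=C(A,N)$ with $A\in\Delta^1_1$ and $N$ basic. By Lemma~\ref{l:quant}, for each of them we can fix a Gandy--Harrington open $O_C\subseteq X$ with $C\mathbin\triangle O_C$ Gandy--Harrington meager. An object is \defn{generic} if it lies in none of the sets $C\mathbin\triangle O_C$.

\begin{lemma}\label{l:gen}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Every nonempty $\Sigma^1_1$ subset of $G^n$ contains a tuple all of whose sources and targets are generic.
\item If $A$ is $\Delta^1_1$ and $x\in C(A,N)$ is generic, then there is a $\Sigma^1_1$ set $Y$ with $x\in Y\subseteq\tau(N)$, all of whose generic elements lie in $C(A,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $2n$ source and target maps $G^n\to X$ are $\Delta^1_1$, hence continuous and open for the Gandy--Harrington topologies. So they pull back meager sets to meager sets, which gives (a). For (b), take a $\Sigma^1_1$ neighborhood of $x$ inside $O_{C(A,N)}\cap\tau(N)$.
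\end{proof}

By (a), a $\Pi^1_1$ property of morphisms holds everywhere once it holds for morphisms with generic endpoints. We use this repeatedly.

\subsection{Effective identity neighborhoods}

Let $\cV$ be the countable family of all $\Delta^1_1$ sets $V\subseteq G$ such that
\[
\text{every $g\in G$ lies in a $\Delta^1_1$ set $S$ with $S^{-1}S\subseteq V$.}
\]
Membership in $\cV$ is $\Pi^1_1$ in the codes. The family contains $G$ and is closed under finite intersections and inversion, and its members contain $X$. Put
\[
T_n:=\{k\in G\mid\forall i<n\ (\tau(k)\in N_i\Rightarrow k\in N_i)\}.
\]
The sets $(T_n)_x$ form an open neighborhood basis at $x$ in $G_x$. Hence the sets $gT_n$ form one at $g$.

\begin{lemma}\label{l:T}
Each $T_n$ belongs to $\cV$.
\end{lemma}
\begin{proof}
For every $g$ there is $i$ with $g\in(N_i)_{\tau(g)}\subseteq gT_n$. This condition is $\Pi^1_1$, so we may select $i$ as a $\Delta^1_1$ function of $g$. Each level set $S$ of this function has $S^{-1}S\subseteq T_n$.
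\end{proof}

The next two lemmas compare the members of $\cV$ with the $\Sigma^1_1$ sets $NN^{-1}$.

\begin{lemma}\label{l:large}
Let $N$ be basic.
\begin{enumerate}[label=(\alph*),nosep]
\item Every $g$ with $\sigma(g)\in\tau(N)$ lies in a $\Sigma^1_1$ set $S$ for which there is a basic $M$ with $\tau(S)\subseteq\tau(M)$ and $S^{-1}M\subseteq N$.
\item If $Y\subseteq\tau(N)$ is $\Sigma^1_1$ and $W\supseteq(NN^{-1})|Y$ is $\Delta^1_1$, then $V|Y'\subseteq W$ for some $V\in\cV$ and some $\Delta^1_1$ set $Y'$ with $Y\subseteq Y'\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each composable pair $(g,q)$ with $q\in N$, select in a $\Delta^1_1$ way an index $i=i(g,q)$ with $gq\in(N_i)_{\tau(g)}\subseteq gN$. The sets $S=\{g\mid\exists q\ (i(g,q)=i)\}$, with $M=N_i$, are as required.

(b) For $S,M$ as in (a) we have $S^{-1}S\subseteq S^{-1}MM^{-1}S\subseteq NN^{-1}$. So $S_0:=S\cap\sigma^{-1}(Y)$ satisfies $S_0^{-1}S_0\subseteq W$, and by Lemma~\ref{l:sep} so does some $\Delta^1_1$ superset of $S_0$. Hence the union $P$ of all $\Delta^1_1$ sets $S'$ with $S'^{-1}S'\subseteq W$ contains $\sigma^{-1}(Y)$. As $P$ is $\Pi^1_1$, there is a $\Delta^1_1$ set $Y'\subseteq X$ containing $Y$ and missing $\sigma(G\setminus P)$.

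Put $V:=W\cup G|(X\setminus Y')$. Then $V|Y'\subseteq W$. The sets $S'$ together with $\sigma^{-1}(X\setminus Y')$ cover $G$, and witness that $V\in\cV$.
\end{proof}

\begin{lemma}\label{l:small}
Let $U\in\cV$ and let $x$ be generic. There are a basic $N$ and a $\Sigma^1_1$ set $Y$ with $x\in Y\subseteq\tau(N)$ and $(NN^{-1})|Y\subseteq U$.
\end{lemma}
\begin{proof}
Inverting the sets which witness $U\in\cV$, we see that the $\Delta^1_1$ sets $A$ with $AA^{-1}\subseteq U$ cover $G$. One of them is nonmeager in $G_x$, so $x\in C(A,N)$ for some basic $N$. Take $Y$ from Lemma~\ref{l:gen}(b). By Lemma~\ref{l:pettis}, every element of $(NN^{-1})|Y$ with generic endpoints is in $AA^{-1}\subseteq U$. So the $\Sigma^1_1$ set $(NN^{-1})|Y\setminus U$ is empty, by Lemma~\ref{l:gen}(a).
\end{proof}

\subsection{Conjugation and halving}

\begin{proposition}\label{p:conj}
Let $U\in\cV$. Every $g\in G$ lies in a $\Delta^1_1$ set $S$ such that $S^{-1}VS\subseteq U$ for some $V\in\cV$.
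\end{proposition}
\begin{proof}
The conclusion is a $\Pi^1_1$ property of $g$, so we may assume $\sigma(g)$ is generic. Take $N,Y$ from Lemma~\ref{l:small} at $\sigma(g)$. Take $S\ni g$ and $M$ from Lemma~\ref{l:large}(a), and replace $S$ by $S\cap\sigma^{-1}(Y)$. Then
\[
S^{-1}(MM^{-1})S\subseteq(NN^{-1})|Y\subseteq U.
\]
By Lemma~\ref{l:sep}, $S^{-1}WS\subseteq U$ for some $\Delta^1_1$ set $W\supseteq MM^{-1}$. By Lemma~\ref{l:large}(b), $V|\tau(M)\subseteq W$ for some $V\in\cV$. Since $\tau(S)\subseteq\tau(M)$, we get $S^{-1}VS\subseteq U$. Finally, enlarge $S$ to a $\Delta^1_1$ set using Lemma~\ref{l:sep}.
\end{proof}

\begin{proposition}\label{p:half}
For every $U\in\cV$ there is $V\in\cV$ with $VV\subseteq U$.
\end{proposition}
\begin{proof}
We first show that for every $x\in X$,
\[
\text{there are a $\Delta^1_1$ set $Y'\ni x$ and $V'\in\cV$ with $(V'|Y')(V'|Y')\subseteq U$.}\tag{$*$}
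\]
This property of $x$ is $\Pi^1_1$, so we may assume $x$ is generic. Take $N,Y$ from Lemma~\ref{l:small}. For $q\in N$, select in a $\Delta^1_1$ way a number $n(q)$ with $qT_{n(q)}\subseteq N$. Since $N_x$ is nonmeager, Lemma~\ref{l:T} gives $n$ and a $\Delta^1_1$ set $A\subseteq\{q\in N\mid n(q)=n\}$ such that $A^{-1}A\subseteq T_n$ and $A_x$ is nonmeager. Then $AA^{-1}A\subseteq AT_n\subseteq N$, and so
\[
(AA^{-1})(AA^{-1})\subseteq NN^{-1}.
\]
Choose a basic $M$ with $x\in C(A,M)$. By Lemma~\ref{l:gen}(b), we may shrink $Y\ni x$ so that $Y\subseteq\tau(M)$ and its generic elements lie in $C(A,M)$.

Let $B:=(MM^{-1})|Y$. If $k,l\in B$ are composable and have generic endpoints, then $k,l\in AA^{-1}$ by Lemma~\ref{l:pettis}, whence $kl\in(NN^{-1})|Y\subseteq U$. By Lemma~\ref{l:gen}(a) for pairs, $BB\subseteq U$. Enlarge $B$ to a $\Delta^1_1$ set $W$ with $WW\subseteq U$. Now Lemma~\ref{l:large}(b) gives ($*$).

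Select in a $\Delta^1_1$ way a pair $e(x)$ of codes for sets $Y'(x),V'(x)$ as in ($*$). Define the $\Delta^1_1$ set
\[
V:=\{k\in G\mid e(\sigma(k))=e(\tau(k))\text{ and }k\in V'(\sigma(k))\}.
\]
Two composable elements of $V$ lie in a common $V'(x)|Y'(x)$, so $VV\subseteq U$. To see that $V\in\cV$, let $g$ have source $y$, and take a $\Delta^1_1$ set $S\ni g$ with $S^{-1}S\subseteq V'(y)$. Then $S_0:=\{h\in S\mid e(\sigma(h))=e(y)\}$ is $\Delta^1_1$, contains $g$, and satisfies $S_0^{-1}S_0\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fund}]
Enumerate $\cV=\{U_0,U_1,\dots\}$ and put $V_0:=G$. Using Proposition~\ref{p:half} twice, choose a symmetric $V_{n+1}\in\cV$ with $V_{n+1}^4\subseteq V_n\cap U_n$. Then (V1) holds, and every member of $\cV$ contains some $V_m$. So (V2) follows from Proposition~\ref{p:conj}, and the sequence refines the topology by Lemma~\ref{l:T}.
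\end{proof}

\subsection{Automatic continuity}

\begin{theorem}\label{t:auto}
Let $F:G\to G'$ be a Borel functor between quasi-Polish groupoids. There is a finer Polish topology $\cT$ on $X$ such that $F:G_\cT\to G'$ is continuous.
\end{theorem}
\begin{proof}
Let the basic sets form an open basis of $G$. A \emph{box} is a set $N\cap\sigma^{-1}(Y)\cap\tau^{-1}(Y')$ with $N$ basic; its \emph{sides} are $Y,Y'$. It suffices to show that for each open $O\subseteq G'$, the set $D:=F^{-1}(O)$ is a countable union of boxes with Borel sides. Indeed, we can then let $O$ range over a countable basis and choose $\cT$ to contain all the sides.

By continuity of the operations in $G'$, there are Borel sets $A_i,B_i\subseteq G$ such that, whenever $\sigma(a)=\sigma(b)$,
\[
ab^{-1}\in D\iff\exists i\ (a\in A_i\text{ and }b\in B_i).
\]
Choose the parameter in Section~\ref{s:generic} so that $D$ and all $A_i,B_i$ are $\Delta^1_1$. Let $P$ be the union of all boxes contained in $D$ with $\Delta^1_1$ sides. Then $D\setminus P$ is $\Sigma^1_1$, so it suffices to show that each $g:y\to x$ in $D$ with $x,y$ generic lies in $P$.

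Since $g=(gq)q^{-1}$ for $q\in G_y$, the sets $B_i\cap g^{-1}A_i$ cover $G_y$. So for some $i$ and some nonempty open $Q\subseteq G_y$, the set $B_i$ is comeager in $Q$ and $A_i$ is comeager in $gQ$. Pick $q\in Q$ and a basic $M\ni gq$ with $M_x\subseteq gQ$. Then pick basic $N\ni g$ and $M'\ni q$ with $NM'\subseteq M$. It follows that $M'_y\subseteq Q$, so $y\in C(B_i,M')$ and $x\in C(A_i,M)$. Let $Y\ni y$ and $Y'\ni x$ be the corresponding sets from Lemma~\ref{l:gen}(b).

Every $k$ in the box $N\cap\sigma^{-1}(Y)\cap\tau^{-1}(Y')$ lies in $MM'^{-1}$, because $Y\subseteq\tau(M')$. If $k$ has generic endpoints, then $k\in A_iB_i^{-1}\subseteq D$ by Lemma~\ref{l:pettis}. By Lemma~\ref{l:gen}(a), the whole box lies in $D$. By Lemma~\ref{l:sep}, this persists for some $\Delta^1_1$ enlargements of its sides. So $g\in P$.
\end{proof}

\section{Cocycles}\label{s:cocycle}

Throughout this section, $G$ is a standard Borel groupoid with a fundamental sequence $(V_n)$.

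\subsection{The discrete case}

\begin{proposition}\label{p:discrete}
If the $V_n$ are subgroupoids, then there are a Borel cocycle $c:G\to\Sinf$ and Borel maps $p_n:X\to\NN$ such that for all $g:y\to x$,
\[
c(g)p_n(y)=p_n(x)\implies g\in V_n.
\]
\end{proposition}
\begin{proof}
Call an arbitrary set $A\subseteq G$ \emph{stable} if $V_nA\subseteq A$ for some $n$. Each $V_n$ is stable. Suppose $V_nA\subseteq A$ and $S^{-1}V_mS\subseteq V_n$. Then $A':=V_mSA$ is stable. For $g\in S$ we have $gA\subseteq A'$ and $g^{-1}A'\subseteq A$, so $gA=A'_{\tau(g)}$.

Close off under this operation, using the covers given by (V2). We obtain stable sets $A_0,A_1,\dots$ with $A_{2n}=V_n$, and a Borel map $a:G\times\NN\to\NN$ such that
\[
gA_i=(A_{a(g,i)})_{\tau(g)}.
\]
Here $a(g,i)$ is determined by the first member of the cover chosen for $A_i$ that contains $g$.

Let $i\sim_xj$ mean $(A_i)_x=(A_j)_x$. These are equivalence relations on $\NN$, and for $g:y\to x$ and $h:z\to y$:
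\begin{enumerate}[label=(D\arabic*),leftmargin=3.2em,nosep]
\item $i\sim_yj$ implies $a(g,i)\sim_xa(g,j)$;
\item $a(g,a(h,i))\sim_xa(gh,i)$ and $a(x,i)\sim_xi$;
\item $a(g,2n)\sim_x2n$ implies $g\in V_n$.
\end{enumerate}
Regard the family $(\sim_x)$ as a subset of $X\times\NN^2$. The equivalence relation axioms, (D1) and (D2) say that it is closed under finitely many rules, and (D3) says that it misses an analytic set. By Lemma~\ref{l:refl}, we may replace it by a \emph{Borel} family of equivalence relations satisfying (D1)--(D3).

By (D1) and (D2), $g\cdot[i]:=[a(g,i)]$ defines an action of $G$ on the sets $\NN/{\sim_x}$. Extend it to $Z_x:=(\NN/{\sim_x})\sqcup\NN$ by the identity on the second summand. Representing classes by their least elements, choose bijections $e_x:Z_x\to\NN$ in a Borel way. Let $c(g):=e_x\circ g\circ e_y^{-1}$ and $p_n(x):=e_x([2n])$. The conclusion is (D3).
\end{proof}

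\subsection{The metric case}

Define
\[
\rho(g):=\inf\{2^{-n}\mid g\in V_n\},\qquad
\|g\|:=\inf\{\rho(g_1)+\dots+\rho(g_m)\mid g=g_1\cdots g_m\}.
\]
The function $\rho$ is Borel. We claim no definability for $\|\cdot\|$; it is symmetric, subadditive, and zero on $X$. By (V1), $\rho(ghk)\le2\max(\rho(g),\rho(h),\rho(k))$. The usual Birkhoff--Kakutani induction, splitting a product around a factor so that each side carries at most half of the sum, gives $\rho(g_1\cdots g_m)\le2\sum_i\rho(g_i)$ (see \cite[\S9.1]{Ch1}). Thus
\[
\tfrac12\rho(g)\le\|g\|\le\rho(g).
\]
Call an arbitrary function $f:G\to[0,1]$ \defn{Lipschitz} if there is a constant $L$ with $|f(kh)-f(h)|\le L\|k\|$ for all composable $k,h$. For example, $\|\cdot\|$ is Lipschitz.

\begin{lemma}\label{l:translate}
Let $f$ be Lipschitz and $\varepsilon>0$. Then $G$ is covered by countably many Borel sets $S$, for each of which there is a Lipschitz function $f_S$ with
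\[
|f(g^{-1}h)-f_S(h)|\le\varepsilon\qquad\text{for all }g\in S,\ h\in G_{\tau(g)}.
\]
\end{lemma}
\begin{proof}
Let $L$ be a constant for $f$, and take $n$ with $2^{-n}L\le\varepsilon$. By (V2), it suffices to treat a set $S$ with $S^{-1}V_mS\subseteq V_n$. Put
\[
f_S(h):=\min\bigl(1,\ \inf\{f(s^{-1}kh)+2^{m+1}\|k\|\mid s\in S,\ k:\tau(h)\to\tau(s)\}\bigr).
\]
Replacing $k$ by $kl^{-1}$ shows that $f_S(lh)\le f_S(h)+2^{m+1}\|l\|$. By symmetry, $f_S$ is Lipschitz.

Let $g\in S$ and $h\in G_{\tau(g)}$. Taking $s=g$ and $k=\tau(h)$ gives $f_S(h)\le f(g^{-1}h)$. Conversely, consider any $s,k$ in the infimum. If $2^{m+1}\|k\|\ge1$, the corresponding term is at least $1$. Otherwise $k\in V_m$, so $s^{-1}kg\in V_n$, and
\[
f(s^{-1}kh)=f\bigl((s^{-1}kg)(g^{-1}h)\bigr)\ge f(g^{-1}h)-\varepsilon.
\]
Hence $f_S(h)\ge f(g^{-1}h)-\varepsilon$.
\end{proof}

\begin{proposition}\label{p:metric}
There are a Borel cocycle $c:G\to\Iso(\UU)$ and a Borel map $p:X\to\UU$ such that for all $g:y\to x$,
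\[
d(c(g)p(y),p(x))\ge\tfrac12\rho(g).
\]
\end{proposition}
\begin{proof}
Start with $f_0:=\|\cdot\|$ and close off under Lemma~\ref{l:translate}. This gives Lipschitz functions $f_0,f_1,\dots$ and Borel maps $a_n:G\times\NN\to\NN$ with
\[
|f_i(g^{-1}h)-f_{a_n(g,i)}(h)|\le2^{-n}\qquad\text{for all }h\in G_{\tau(g)}.
\]
Let $d_x(i,j):=\sup_{h\in G_x}|f_i(h)-f_j(h)|$. These are pseudometrics on $\NN$ bounded by $1$. For $g:y\to x$ and $h:z\to y$ they satisfy:
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em,nosep]
\item $d_x(a_m(g,i),a_n(g,j))\le d_y(i,j)+2^{-m}+2^{-n}$;
\item $d_x(a_n(g,a_n(h,i)),a_n(gh,i))\le3\cdot2^{-n}$ and $d_x(a_n(x,i),i)\le2^{-n}$;
\item $d_x(a_n(g,0),0)\ge\frac12\rho(g)-2^{-n}$.
\end{enumerate}
The first two hold because translation of functions is an action which preserves supremum distances. For the third, evaluate at the unit $x$, using $f_0(g^{-1})=\|g\|$ and $f_0(x)=0$.

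Consider the set of $(x,i,j,r)\in X\times\NN^2\times\mathbb Q_{\ge0}$ with $d_x(i,j)\le r$. It is closed under the following rules:
\begin{itemize}[nosep]
\item include all $(x,i,i,0)$, all $(x,i,j,1)$, and all tuples expressing (M2);
\item from $(x,i,j,r)$ infer $(x,j,i,r)$;
\item from $(x,i,j,r)$ and $(x,j,l,s)$ infer $(x,i,l,r+s)$;
\item from $(\sigma(g),i,j,r)$ infer $(\tau(g),a_m(g,i),a_n(g,j),r+2^{-m}+2^{-n})$.
\end{itemize}
It also misses the analytic set
\[
\{(\tau(g),a_n(g,0),0,r)\mid g\in G,\ n\in\NN,\ r<\tfrac12\rho(g)-2^{-n}\}.
\]
By Lemma~\ref{l:refl}, some Borel set $A$ has the same properties. Redefine
\[
d_x(i,j):=\inf\{r\mid(x,i,j,r)\in A\}.
\]
This is a \emph{Borel} family of pseudometrics bounded by $1$ which satisfies (M1)--(M3).

Let $Z_x$ be the metric completion of $(\NN,d_x)$, and let $g:y\to x$. By (M1), the limit $g\cdot i:=\lim_na_n(g,i)$ exists in $Z_x$ and lies within $2^{-n}$ of $a_n(g,i)$, and $i\mapsto g\cdot i$ extends to a $1$-Lipschitz map $Z_y\to Z_x$. By (M2), units act trivially, and
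\[
g\cdot(h\cdot i)=\lim_n g\cdot a_n(h,i)=\lim_na_n(g,a_n(h,i))=(gh)\cdot i.
\]
So we have an action of $G$, necessarily by isometric bijections. The functions $g\mapsto d_{\tau(g)}(g\cdot i,j)$ are Borel, and (M3) gives $d_x(g\cdot0,0)\ge\frac12\rho(g)$. Let $c$ be the composite of this action with the cocycle of Fact~\ref{f:kat}, and put $p(x):=e_x(0)$.
\end{proof}

\subsection{Dominating cocycles}

Suppose $G$ has a fiberwise Baire topology. A Borel cocycle $c$ from $G$ to a Polish group $H$ is \defn{dominating} if, for some compatible Polish topology on $X$, every open subset of every fiber $G_x$ is the preimage of an open set under
\[
(c,\sigma):G_x\to H\times X.
\]
Since the fibers are $T_0$, these maps are then injective.

\begin{corollary}\label{c:dom}
Every groupoid with a fiberwise Baire topology has a dominating cocycle to $\Iso(\UU)$. Every non-Archimedean quasi-Polish groupoid has one to $\Sinf$. In both cases we may require that $c(g)=1$ implies $\sigma(g)=\tau(g)$.
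\end{corollary}
\begin{proof}
Take $(V_n)$ from Theorem~\ref{t:fund} and $c,p$ from Proposition~\ref{p:metric}. Give $X$ a compatible Polish topology making $p$ continuous. For $g,h\in G_x$,
\[
d\bigl(c(g)p(\sigma(g)),\,c(h)p(\sigma(h))\bigr)\ge\tfrac12\rho(g^{-1}h).
\]
So $h\in gV_n$ whenever $(c(h),\sigma(h))$ is close enough to $(c(g),\sigma(g))$. As $(V_n)$ refines the topology, $c$ is dominating. The non-Archimedean case follows in the same way from Propositions~\ref{p:fund-na} and~\ref{p:discrete}, making all the $p_n$ continuous.

For the last assertion, take a Borel injection $u:X\to(\mathbb Z/2)^\NN$ and replace $c(g)$ by the pair $(c(g),u(\tau(g))-u(\sigma(g)))$. Then compose with a topological group embedding $H\times(\mathbb Z/2)^\NN\to H$, which exists for both $H=\Iso(\UU)$ and $H=\Sinf$. The result is still dominating.
\end{proof}

\section{Representation by structures}\label{s:rep}

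\subsection{The skew product}

Let $G$ have a fiberwise Baire topology, let $c:G\to H$ be dominating, and give $X$ a topology witnessing this. For $z=(h,x)\in H\times X$, define
\[
j_z:G_x\to H\times X,\qquad j_z(g):=(hc(g),\sigma(g)).
\]
The images of these maps are the classes of an equivalence relation $E_c$ on $H\times X$, the \defn{skew product}. It is Borel, being the image of $H\times G$ under the Borel injection $(h,g)\mapsto((h,\tau(g)),(hc(g),\sigma(g)))$.

\begin{proposition}\label{p:smooth}
$E_c$ is smooth.
\end{proposition}
\begin{proof}
Fix an open basis $(O_n)$ of $H\times X$. For $z=(h,x)$, put
\[
\Theta(z):=\{n\mid j_z^{-1}(O_n)\text{ is nonmeager in }G_x\}.
\]
If $z'=j_z(g)$, then $j_{z'}(g')=j_z(gg')$. Since translations are homeomorphisms, $\Theta$ is $E_c$-invariant.

Next, $\Theta$ is $\mathfrak A$-measurable. Let $H$ act on $H\times X$ by left translation, and write the preimage of $O_n$ under the action as a union of open rectangles $O'_l\times O''_l$, $l\in\NN$. Then $n\in\Theta(h,x)$ iff for some $l$, we have $h\in O'_l$ and $(c,\sigma)^{-1}(O''_l)$ is nonmeager in $G_x$. Now use Lemma~\ref{l:quant}.

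We claim that $\Theta(z)$ determines the class of $z$. The map $j_z$ is Baire measurable. So there is a dense $G_\delta$ set $P\subseteq G_x$ on which $j_z$ is continuous \cite[8.38]{Kec}, and which misses $j_z^{-1}(O_n)$ for all $n\notin\Theta(z)$. Then $j_z(P)$ meets $O_n$ iff $n\in\Theta(z)$. So its closure $K\ne\emptyset$ depends only on $\Theta(z)$. Since $c$ is dominating, $j_z|P$ is a homeomorphism onto its image. Thus $j_z(P)$ is a dense Borel subset of $K$ which is a Baire space. It is therefore nonmeager in every nonempty open subset of $K$, and so comeager in $K$. Two comeager subsets of $K$ meet, which proves the claim.

If $E_c$ were not smooth, the Harrington--Kechris--Louveau theorem \cite{HKL} would give a continuous reduction $\pi$ of eventual equality $\EE_0$ on $2^\NN$ to $E_c$. Then $\Theta\circ\pi$ would be Baire measurable and $\EE_0$-invariant, hence constant on a comeager set. By the claim, that set would lie in a single $\EE_0$-class, which is impossible.
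\end{proof}

\subsection{The structures}

\begin{proposition}\label{p:str}
Let $D$ be $\UU$ or $\NN$, and let $c:G\to H:=\Iso(D)$ be dominating. There are a countable relational language $\cL$ and a Borel map $X\to\Mod_D(\cL)$, $x\mapsto\cM_x$, such that for all $x,y\in X$ and $k\in H$,
\[
k\cdot\cM_y=\cM_x\iff k=c(g)\text{ for some }g:y\to x.
\]
Thus $g\mapsto(c(g):\cM_{\sigma(g)}\to\cM_{\tau(g)})$ is a full and faithful Borel functor $G\to H\ltimes\Mod_D(\cL)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:smooth}, there are $E_c$-invariant Borel sets $B_n\subseteq H\times X$, $n\in\NN$, which separate the classes. Let $B_n^x:=\{h\mid(h,x)\in B_n\}$. Let $F_n(x)$ be the closed set of all $h\in H$ such that $B_n^x$ is nonmeager in every neighborhood of $h$. It differs from $B_n^x$ by a meager set. We have
\[
\forall n\ \bigl(F_n(x)=F_n(y)k^{-1}\bigr)\iff k=c(g)\text{ for some }g:y\to x.\tag{$\dagger$}
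\]
Indeed, the right side gives $(h,x)\mathrel{E_c}(hk,y)$ for all $h$. So $B_n^x=B_n^yk^{-1}$, and the left side follows. Conversely, the left side implies that for comeagerly many $h$, no $B_n$ separates $(h,x)$ from $(hk,y)$. For any such $h$ there is $g:y\to x$ with $hc(g)=hk$.

Fix a dense sequence $(u_i)$ in $D$. For closed $F\subseteq H$ and $m\ge1$, define
\[
R_{F,m}(v_0,\dots,v_{m-1}):=\min\Bigl(1,\ \inf_{h\in F}\sum_{i<m}d(hv_i,u_i)\Bigr).
\]
This function is $1$-Lipschitz, is $\{0,1\}$-valued if $D=\NN$, and satisfies $k\cdot R_{F,m}=R_{Fk^{-1},m}$. These functions determine $F$, because $h\in F$ iff $R_{F,m}(h^{-1}u_0,\dots,h^{-1}u_{m-1})=0$ for all $m$.

Put $\cM_x:=(R_{F_n(x),m})_{n,m}$. The required equivalence follows from ($\dagger$). For open $O\subseteq H$, the set $F_n(x)$ meets $O$ iff $B_n^x\cap O$ is nonmeager, which is a Borel condition on $x$ \cite[16.1]{Kec}. So $x\mapsto\cM_x$ is Borel. The functor is faithful because $(c,\sigma)$ is injective on each fiber.
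\end{proof}

\subsection{The isomorphism groupoid}

\begin{theorem}\label{t:main}
For a standard Borel groupoid $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $G$ has a compatible Polish groupoid topology;
\item $G$ has a compatible quasi-Polish groupoid topology;
\item $G$ has a fiberwise Baire topology;
\item $G$ is Borel isomorphic to $(\Iso(\UU)\ltimes\Mod_\UU(\cL))|B$ for some countable relational language $\cL$ and some Borel $B\subseteq\Mod_\UU(\cL)$;
\item there is a full and faithful Borel functor $G\to H\ltimes Y$, for some Borel action of a Polish group $H$ on a standard Borel space $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are clear.

For (iii)$\Rightarrow$(iv), apply Proposition~\ref{p:str} to the cocycle from Corollary~\ref{c:dom}. If $\cM_x=\cM_y$, then $c(g)=1$ for some $g:y\to x$, so $x=y$. Hence $B:=\{\cM_x\mid x\in X\}$ is Borel, and the functor is a Borel bijection onto the full subgroupoid on $B$.

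For (v)$\Rightarrow$(i), the functor identifies $G$ with $f^*(H\ltimes Y)$, where $f$ is its restriction to objects. Apply Lemma~\ref{l:pull}.
\end{proof}

\begin{theorem}\label{t:nonarch}
For a standard Borel groupoid $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $G$ has a compatible non-Archimedean Polish groupoid topology;
\item $G$ has a compatible non-Archimedean quasi-Polish groupoid topology;
\item $G$ is Borel isomorphic to $(\Sinf\ltimes\Mod_\NN(\cL))|B$ for some countable relational language $\cL$ and some Borel $B\subseteq\Mod_\NN(\cL)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Argue as above, with $D=\NN$ and the non-Archimedean cases of Corollary~\ref{c:dom} and Lemma~\ref{l:pull}.
\end{proof}

\begin{theorem}\label{t:top}
Let $G$ be a quasi-Polish groupoid. There are a finer Polish topology $\cT$ on $X$, a countable relational language $\cL$, and a continuous injection $x\mapsto\cM_x$ from $(X,\cT)$ to $\Mod_\UU(\cL)$, such that $G_\cT$ is topologically isomorphic, by the identity on objects, to
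\[
\{(x,k,y)\mid k\cdot\cM_y=\cM_x\}\subseteq(X,\cT)\times\Iso(\UU)\times(X,\cT).
\]
\end{theorem}
\begin{proof}
Take $x\mapsto\cM_x$ from the proof of Theorem~\ref{t:main}. Let $G'$ be the displayed groupoid, formed using any compatible Polish topology on $X$ which makes this map continuous. We have a Borel isomorphism $G\to G'$ which is the identity on objects. Apply Theorem~\ref{t:auto} to it and to its inverse, and let $\cT$ be a compatible Polish topology containing both resulting topologies. Then $G_\cT\to G'_\cT$ is a homeomorphism.
\end{proof}

\begin{corollary}\label{c:er}
An equivalence relation $E$ on a standard Borel space $X$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group iff $E=\EE_G$ for a Polish groupoid $G$ whose Borel space of objects is $X$. The same holds with both the group and the groupoid non-Archimedean.
\end{corollary}
\begin{proof}
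A full functor induces a reduction of orbit equivalence relations, so one direction follows from Theorems~\ref{t:main} and~\ref{t:nonarch}. Conversely, if $f$ reduces $E$ to $H\curvearrowright Y$, then $f^*(H\ltimes Y)$ induces $E$, and Lemma~\ref{l:pull} applies.
\end{proof}

\begin{corollary}\label{c:cat}
In a category with quasi-Polish spaces of objects and morphisms and continuous operations, isomorphism of objects is Borel reducible to a Polish group action.
\end{corollary}
\begin{proof}
The pairs $(g,h)$ of mutually inverse morphisms form a quasi-Polish groupoid in the product topology, with inversion $(g,h)\mapsto(h,g)$. Apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:open}
If $G$ is an open quasi-Polish groupoid, then by Fact~\ref{f:full} the embeddings in Theorems~\ref{t:main} and~\ref{t:nonarch} are Borel equivalences onto invariant Borel sets of structures. Such sets are axiomatized by $\cL_{\omega_1\omega}$-sentences, by the Lopez-Escobar theorem \cite[16.8]{Kec} and its metric version \cite{CL}. This recovers Theorems~1.2 and~1.3 of \cite{Ch1}, and the extension to open quasi-Polish groupoids in \cite{Ch2}.
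\end{remark}

We finish by showing that the conclusion cannot be upgraded in this way in general, and that the hypotheses are needed.

\begin{proposition}\label{p:sharp}
There is a non-Archimedean Polish groupoid $G$ such that $\EE_G$ is not Borel bireducible with the orbit equivalence relation of any Borel action of a Polish group.
\end{proposition}
\begin{proof}
Hjorth \cite{Hjo} constructed a Borel equivalence relation $E$ which is Borel reducible to a countable Borel equivalence relation $R$, but is not Borel bireducible with any countable Borel equivalence relation. Since $R$ is induced by a countable group \cite{FM}, Corollary~\ref{c:er} gives a non-Archimedean Polish $G$ with $\EE_G=E$.

Suppose $E$ is bireducible with $E':=\EE_{H\ltimes Y}$. By \cite[5.2.1]{BK}, we may assume $H\ltimes Y$ is an open Polish groupoid. A Borel reduction of $E'$ to $R$ defines a full Borel functor from $H\ltimes Y$ to $R$, regarded as a groupoid. By Fact~\ref{f:full}, $E'$ is bireducible with the restriction of $R$ to a Borel set. This contradicts the choice of $E$.
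\end{proof}

\begin{remark}\label{r:E1}
The relation $\EE_1$ of eventual equality on $\mathbb R^\NN$ is not Borel reducible to a Polish group action \cite{KL}. Regard it as a groupoid, whose fibers are copies of its classes. The subspace topologies on the classes satisfy all of Definition~\ref{d:fb} except that they are not Baire. The indiscrete topologies fail only to be $T_0$. The discrete topologies fail only (c). Finally, any compatible Polish topology on the set $\EE_1$ making $\tau$ continuous gives fiberwise topologies satisfying (a) and (c). So each condition in Definition~\ref{d:fb} is needed for Theorem~\ref{t:main}.
\end{remark}

\end{document}
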